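\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Quasi-polynomial bound on the critical relaxational dynamics\\
of the three-dimensional ${\mathbb Z}_2$-gauge model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive rigorous bounds for the purely relaxational dynamics of the
three-dimensional lattice ${\mathbb Z}_2$-gauge model at its
topological transition. Simulations indicate that the relaxation time
grows with the size $L$ as $\tau\sim L^z$, with $z\approx 2.6$, while
the only upper bound available at the critical point is, to our
knowledge, the general estimate $\tau\le\exp(CL^2)$. For the
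single-link Metropolis dynamics with random updates, we prove that
$\tau\le\exp(C\ln^2L)$ at the critical point and in the whole confined
phase. The bound holds for periodic and for arbitrary fixed boundary
conditions, and also for the equilibration time from any initial
configuration. Activated dynamic scaling is therefore excluded. On the
deconfined side we obtain $\ln\tau\le C(\ln^2L+L/\xi)$, where $\xi$ is
the correlation length of the dual Ising model. We also prove that
$\tau\ge cL^2/\ln^2L$ at criticality for the slowest fixed boundary
condition. No scaling hypothesis is used. Whether $z$ is finite
remains mathematically open.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Lattice gauge systems can undergo continuous transitions that no local
order parameter detects. The prototype is the three-dimensional (3D)
${\mathbb Z}_2$-gauge model~\cite{Wegner}, which plays a central role
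in the theory of topological order and of quantum error
correction~\cite{Sachdev,DKLP}. Its static critical behavior is known
accurately, since the model is dual to the 3D Ising model. The duality
is nonlocal, however, and it does not relate the local dynamics of the
two systems.

What is known about the relaxational (model-A~\cite{HH}) dynamics at
the critical coupling $K_c$ comes from simulations. Bonati,
Pelissetto, and Vicari~\cite{BPV} fitted equilibrium autocorrelation
times to $\tau\sim L^z$, for sizes $L\le44$, and obtained $z=2.55(6)$.
Other estimates are $z=2.5(3)$~\cite{BenAv}, $z=2.70(3)$~\cite{Xu},
and, more recently, $z=2.610(15)$~\cite{BPaV} and
$z=2.60(3)$~\cite{ACP}. They lie well above the Ising value
$z=2.0245(15)$~\cite{Hasenbusch}. These analyses assume power-law
scaling. This does not follow from the static universality class: the
Higgs transition of the ${\mathbb Z}_2$-gauge Higgs model has the same
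static exponents, but its mixing time appears to grow exponentially
with the correlation length~\cite{SPKL}.

The published rigorous results for the gauge model concern couplings
far from $K_c$. With periodic boundary conditions, the mixing time is
exponentially large in $L$ for large $K$~\cite{SPKL,Malacan} and
logarithmic for small $K$~\cite{Malacan}. At $K_c$, the only upper
bound we know of is $\tau\le\exp(CL^2)$, which holds for any 3D system
of discrete spins with bounded short-range
interactions~\cite{Martinelli}. It leaves room for activated scaling,
$\ln\tau\sim L^\psi$. The standard route to critical upper bounds,
that of Lubetzky and Sly for the square-lattice Ising
model~\cite{LS}, relies on monotonicity and on planar crossing
estimates, and the gauge model has neither. In the opposite direction,
Masaoka, Soejima, and Watanabe~\cite{MSW1,MSW2} showed that local
reversible dynamics have $z\ge2$ whenever the static correlations
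decay as a power.

In this paper we prove that, at $K=K_c$,
\begin{equation}
\tau\le\exp(C\ln^2L),
\label{main}
\end{equation}
both for periodic and for arbitrary fixed boundary conditions. Thus
the exponent $L^2$ of the general bound is replaced by $\ln^2L$, and
activated scaling is excluded for every $\psi>0$. The bound holds for
all observables, including the Polyakov loop, which gave the longest
autocorrelation times in Ref.~\cite{BPV}. It extends to all $K\le
K_c$ and, with an additional factor $e^{CL/\xi}$, to $K>K_c$. For the
slowest fixed boundary condition we also prove $\tau\ge cL^2/\ln^2L$
at $K_c$. These results are theorems for all large $L$. They do not
sharpen the numerical value of $z$, and Eq.~(\ref{main}) falls short
of a power law by a logarithm in the exponent.

The proof of Eq.~(\ref{main}) bisects the system repeatedly, as in
Refs.~\cite{Martinelli,LS}. At each step we interpolate between two
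configurations by exchanging their flux lines one arc at a time. This
is the canonical-path construction of Jerrum and Sinclair~\cite{JS},
which has been applied to the worm algorithm~\cite{PS,CGHT}, also in
the presence of sources~\cite{TBP}, and transferred to the
random-cluster dynamics by Guo and Jerrum~\cite{GJ}. The intermediate
states contain open flux lines, which the gauge dynamics cannot
create. The new step is to close them inside the overlap of the two
halves. Griffiths' inequality bounds the cost of doing so by a dual
two-point function, whatever the surrounding flux configuration, and
we show that this cost is only a power of the size.

The plan is the following. Sec.~\ref{model} introduces the model and
the static results that we use. In Sec.~\ref{times} we define the
dynamics and its time scales. The upper bound is stated and proved in
Sec.~\ref{upper}, and the lower bound in Sec.~\ref{lower}.
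Sec.~\ref{conclu} contains our conclusions. App.~\ref{corner} proves
the estimate on the dual two-point function.

\section{The lattice ${\mathbb Z}_2$-gauge model}
\label{model}

\subsection{Flux-line representation}
\label{flux}

The variables $\sigma=\pm1$ live on the links of a cubic lattice. The
Gibbs weight is $e^{-H}$, with
\begin{equation}
H=-K\sum_{\rm plaquettes}\sigma\sigma\sigma\sigma,\qquad K>0 .
\end{equation}
We work on the dual lattice, whose cells we call sites, edges, and
faces. Links are dual to faces, and plaquettes to edges. Sets of cells
are added modulo 2, $|\cdot|$ is the number of cells, and $\partial$
is the boundary modulo 2. A configuration is the set $m$ of faces dual
to the links with $\sigma=-1$. The frustrated plaquettes correspond to
the flux lines $\partial m$, so that the weight is proportional to
$\kappa^{|\partial m|}$, with
\begin{equation}
\kappa=e^{-2K}=\tanh\beta .
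\end{equation}
Here $\beta$ is the coupling of the dual Ising model. The critical
point $K_c\approx0.7614$ corresponds to $\beta=\beta_c$, and the
confined phase $K<K_c$ to $\beta>\beta_c$.

A {\em block} is a product $Y=I_1\times I_2\times I_3$, with all its
edges and faces. Each factor is an integer interval or the circle
${\mathbb Z}_L$, which has length $L$. Given any set $\zeta$ of edges
of $Y$, we consider the distribution
\begin{equation}
\mu_{Y,\zeta}(m)=Z^{-1}\kappa^{|\zeta+\partial m|}
\label{mu}
\end{equation}
on the sets $m$ of faces of $Y$. Periodic boundary conditions
correspond to $Y={\mathbb Z}_L^3$ and $\zeta=0$. By {\em fixed
boundary conditions} we mean that $Y=[0,L]^3$ and that all faces
outside $Y$ are frozen to arbitrary values; $\zeta$ is then the flux
that they induce on the edges of $Y$. If we condition $\mu_{Y,\zeta}$
on the faces outside a smaller block $A$, we obtain a distribution of
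the same form, $\mu_{A,\zeta'}$.

\subsection{Correlations of the dual Ising model}
\label{dual}

For $\Lambda\subset{\mathbb Z}^3$, let $\langle\cdot\rangle_\Lambda$
be the zero-field Ising average with coupling $\beta$ and free
boundary conditions. We set $s_U=\prod_{u\in U}s_u$ and
$G_\Lambda(u,v)=\langle s_us_v\rangle_\Lambda$, and drop the subscript
for $\Lambda={\mathbb Z}^3$. For finite $\Lambda$, the
high-temperature expansion gives
\begin{equation}
\langle s_U\rangle_\Lambda=
\frac{\sum_{\partial\eta=U}\kappa^{|\eta|}}
     {\sum_{\partial\eta=0}\kappa^{|\eta|}},
\label{ht}
\end{equation}
where $\eta$ runs over the sets of edges of $\Lambda$. We use the
following known results.

(i) Griffiths' inequalities~\cite{GKS}: $\langle
s_Us_V\rangle_\Lambda\ge\langle s_U\rangle_\Lambda\langle
s_V\rangle_\Lambda$, and $\langle s_U\rangle_\Lambda$ increases with
$\Lambda$ and with $\beta$. In particular, $G_\Lambda(u,w)\ge
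G_\Lambda(u,v)G_\Lambda(v,w)$.

(ii) The Simon-Lieb inequality~\cite{Simon,Lieb}: if
$\Lambda'\subset\Lambda$ is finite, $u\in\Lambda'$, and
$v\in\Lambda\setminus\Lambda'$, then
\begin{equation}
G_\Lambda(u,v)\le\sum_wG_{\Lambda'}(u,w)\,G_\Lambda(w,v),
\label{SL}
\end{equation}
where $w$ runs over the sites of $\Lambda'$ with a neighbor in
$\Lambda\setminus\Lambda'$.

(iii) The infrared bound~\cite{FSS,DClect}: $G(u,v)\le C_0/|u-v|$ for
$\beta\le\beta_c$.

(iv) The inequality of Ding, Song, and Sun~\cite{DSS}: in the presence
of arbitrary site-dependent magnetic fields, the connected correlation
of $s_u$ and $s_v$ in a finite $\Lambda$ is at most $G_\Lambda(u,v)$.

(v) The spectral representation~\cite{ADC}: for $\beta\le\beta_c$, the
function $G(n)\equiv G(0,ne_1)$ is a positive superposition of
nonincreasing exponentials, and hence is convex for $n\ge0$.

For $\beta\le\beta_c$ we define
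\begin{equation}
1/\xi=-\lim_{n\to\infty}n^{-1}\ln G(n).
\end{equation}
This is the tension of a flux line. It tends to zero as
$\beta\to\beta_c$ and vanishes at $\beta_c$~\cite{Simon}. For
$\beta>\beta_c$ we set $1/\xi=0$, so that $1/\xi=0$ for all $K\le
K_c$.

From now on we fix any $K_0\ge K_c$ and assume $K\le K_0$. The symbols
$C$ and $c$ denote positive constants that depend only on $K_0$ and
may change from one formula to the next. The static input of our
analysis is a bound on the weakest correlation in a cube of side $r$,
\begin{equation}
g(r)=\min_{u,v\in[0,r]^3}G_{[0,r]^3}(u,v).
\end{equation}

\begin{proposition}
\label{prop}
For all $r\ge8$, $\;g(r)\ge(r\,e^{r/\xi})^{-C}$.
\end{proposition}

\noindent For sites far from the boundary this follows from a known
argument~\cite{Cerf,Pei}. We need it up to the edges and corners of
the cube. The proof is in App.~\ref{corner}.

\section{Definitions of the relaxation times}
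\label{times}

We consider the Metropolis dynamics with random updates: each link
flips at rate $\min(1,e^{-\Delta H})$, so that one unit of time
corresponds to one attempt per link on average. Its relaxation time
$\tau$, the inverse of the spectral gap, is
\begin{equation}
\tau=\sup_f\frac{\Var f}{{\cal E}(f)},
\end{equation}
where the supremum is over all nonconstant functions, gauge invariant
or not, and
\begin{equation}
{\cal E}(f)=\frac12\sum_{m,p}\min[\mu(m),\mu(m+p)]\,[f(m+p)-f(m)]^2 .
\end{equation}
Here $p$ runs over the faces of $Y$, and $\mu=\mu_{Y,\zeta}$. Averages
without a subscript, variances, and the norm $\|f\|^2=\langle
f^2\rangle$ refer to $\mu$.

For a region $A\subset Y$, let $\Pi_Af$ be the average of $f$ over the
faces of $A$, conditional on all the other faces. The operator $\Pi_A$
is an orthogonal projector, and
\begin{equation}
V_A(f)=\|f-\Pi_Af\|^2
\end{equation}
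increases with $A$. The heat-bath relaxation time is
\begin{equation}
\tau_{\rm hb}=\sup_f\frac{\Var f}{\sum_pV_p(f)} .
\end{equation}
Since $\frac12\min(a,b)\le ab/(a+b)\le\min(a,b)$, we have
$\tau\le\tau_{\rm hb}\le2\tau$.

An upper bound on $\tau$ controls the other time scales of interest.
By reversibility, the connected autocorrelation function of any
observable is a positive superposition of exponentials with rates at
least $1/\tau$. Its integrated and effective exponential
autocorrelation times are therefore at most $\tau$. Next, let $t_{\rm
mix}$ be the time needed to come within total-variation distance $1/4$
of equilibrium from the worst initial configuration. It
satisfies~\cite{LP}
\begin{equation}
t_{\rm mix}\le\tau\ln(4/\min\mu)\le CL^3\tau .
\label{tmix}
\end{equation}
Finally, each $\Pi_p$ commutes with all but 12 of the others. The
detectability lemma~\cite{AAV} then shows that a heat-bath sweep, in
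any fixed order, multiplies $\|f-\langle f\rangle\|^2$ by at most
$[1+1/(144\,\tau_{\rm hb})]^{-1}$. Thus our upper bounds also hold for
sequential heat-bath sweeps. We make no claim for fixed-order
Metropolis sweeps, which were used in Ref.~\cite{BPV}.

\section{Upper bound on the relaxation time}
\label{upper}

Our main result is the following.

\begin{theorem}
\label{thm1}
Let $L\ge3$, and let $Y={\mathbb Z}_L^3$ or $Y=[0,L]^3$. For every
$\zeta$ and every $K\le K_0$,
\begin{equation}
\tau,\;t_{\rm mix}\le\exp\left[C\left(\ln^2L+L/\xi\right)\right].
\label{upperbound}
\end{equation}
In particular, Eq.~(\ref{main}) holds for all $K\le K_c$.
\end{theorem}

\subsection{Cost of an open flux line}

We first show that inserting an open flux line can increase a
partition function only by a controlled factor, for any background
flux.

\begin{lemma}
\label{lem1}
Let $B\subset Y$ be a cube of side $r$, let $\gamma$ be a path in $B$,
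and let $\Phi\ge0$ be a function that does not depend on the faces of
$B$. Then, for every $\zeta$,
\begin{equation}
\sum_m\kappa^{|\zeta+\gamma+\partial m|}\,\Phi(m)\le
\frac1{g(r)}\sum_m\kappa^{|\zeta+\partial m|}\,\Phi(m).
\label{insert}
\end{equation}
\end{lemma}

\pf Fix the faces outside $B$. Let $\zeta'$ be the flux that they
produce, together with $\zeta$, on the edges of $B$, and let
$U=\partial\zeta'$. In a cube, every closed set of edges is the
boundary of a set of faces, and the number of such sets is always the
same. Hence, as the faces of $B$ vary, the flux $\eta$ on the edges of
$B$ runs uniformly over the solutions of $\partial\eta=U$. By
Eq.~(\ref{ht}), the partial sum on the right is proportional to
$\langle s_U\rangle_B$. On the left we obtain $\langle
s_Us_us_v\rangle_B$ with the same prefactor, where $u,v$ are the
endpoints of $\gamma$. Griffiths' inequality gives $\langle
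s_U\rangle_B\ge\langle s_Us_us_v\rangle_B\,G_B(u,v)$, and
$G_B(u,v)\ge g(r)$. \epf

\subsection{Bisection of a block}
\label{bisect}

We call a block {\em regular} if its shortest side is at least half of
its longest side $\ell$. Let $Y=Q\times I$ be regular, where $I$ is a
factor of length $\ell\ge64$. We label $I$ from $0$ to $\ell$, with
$\ell\equiv0$ if $I$ is a circle. We set $h=\lfloor\ell/2\rfloor$ and
$r=\lfloor\ell/8\rfloor$, so that $r\ge8$ and $\ell\le9r$. The two
halves of $Y$ are
\begin{equation}
Y_1=Q\times[0,h],\qquad Y_2=Q\times[h,\ell].
\end{equation}
Their intersection is the cut $S$. If $I$ is an interval, $S$ is the
plane $Q\times\{h\}$, and we define $M=Q\times[h,h+r]$. If $I$ is a
circle, $S$ also includes the plane $Q\times\{0\}$, and we add the
slab $Q\times[\ell-r,\ell]$ to $M$. In both cases
\begin{equation}
A_1=Y_1\cup M,\qquad A_2=Y_2
\end{equation}
are blocks that contain $M$. In each of them $I$ is replaced by an
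interval of length between $\ell/2$ and $3\ell/4$, so they are
regular.

A {\em line} is a straight path in $S$ of length at most $\ell$. This
includes the straight loops that wind around a periodic direction of
$Q$. Let $\Gamma$ be the family of all sums of at most eight lines.
Counting starting points, directions, and lengths, we find
\begin{equation}
|\Gamma|\le[4(\ell+1)^3]^8 .
\label{Gamma}
\end{equation}
Each line is a sum of at most nine segments of length at most $r$, and
each such segment lies in a cube of side $r$ contained in $M$. We
apply Lemma~\ref{lem1} once per segment, absorbing the remaining
segments into $\zeta$. With the notation
$w_\gamma(m)=\kappa^{|\zeta+\gamma+\partial m|}$, we obtain
\begin{equation}
\frac1Z\sum_mw_\gamma(m)\,\Phi(m)\le g(r)^{-72}\,\langle\Phi\rangle
\label{closing}
\end{equation}
for all $\gamma\in\Gamma$ and all $\Phi\ge0$ that do not depend on the
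faces of $M$.

\subsection{Interpolation between two configurations}

The next lemma is purely geometric. It builds any set of faces by
steps that act on one half at a time. At every stage the flux is a
part of the final flux, apart from a few lines in the cut.

\begin{lemma}
\label{lem2}
Let $J=4(\ell+1)^3$. For every set $n$ of faces of $Y$ there is a
sequence $n_0=0,n_1,\ldots,n_J=n$ such that:

(a) each difference $n_j+n_{j-1}$ lies in $Y_1$ or in $Y_2$;

(b) $\partial n_j=P_j+\gamma_j$, with $P_j\subset\partial n$ and
$\gamma_j\in\Gamma$.
\end{lemma}

\pf {\em Ordering the flux.} Every site meets an even number of edges
of $\partial n$, so $\partial n$ is a union of edge-disjoint closed
trails. We cut each trail at all its visits to $S$, and call the
pieces arcs. A trail that avoids $S$ counts as a single arc. Each arc
lies in $Y_1$ or in $Y_2$, and its endpoints, if any, lie in $S$. We
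list the arcs trail by trail, in their order along each trail. Their
number $k$ is at most $3(\ell+1)^3$, and the sum of the first $j$ arcs
has at most two endpoints. If $I$ is an interval, we let $P_j$ be this
sum.

If $I$ is a circle, we call an arc {\em crossing} if it joins the two
planes of $S$. Consider the edges between the levels $0$ and $1$. Each
face has zero or two of them, so $\partial n$ contains an even number.
An arc contains an odd number of them exactly when it is a crossing
arc of $Y_1$. Hence $Y_1$ has an even number of crossing arcs. The
same holds for $Y_2$, by considering the levels $h$ and $h+1$. In each
half we pair the first crossing arc with the second, the third with
the fourth, and so on. We postpone the first member of each pair and
add it together with its partner. Then $P_j$ is the sum of the first
$j$ arcs, without the postponed ones, of which there are at most two.

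In both cases $P_0=0$, $P_k=\partial n$, and $P_j+P_{j-1}$ lies in one
half. Moreover, $\partial P_j$ consists of at most six sites of $S$,
with an even number on each plane.

{\em Closing the flux.} We pair the sites of $\partial P_j$ within
each plane and join each pair by two lines. The result is a set
$\gamma'_j$ of at most six lines, with $\partial\gamma'_j=\partial
P_j$ and $\gamma'_0=\gamma'_k=0$. Then
\begin{equation}
\eta_j=P_j+P_{j-1}+\gamma'_j+\gamma'_{j-1}
\end{equation}
is closed and lies in one half $Y_i$. On each plane of $S$ we fix one
straight winding loop for each periodic direction of $Q$. Let $\Omega$
be the set of sums of the fixed loops of the plane $Q\times\{h\}$.
Since $Y_i$ is the product of $Q$ and an interval, every closed set of
edges in $Y_i$ differs from an element of $\Omega$ by a boundary.
Thus $\eta_j+\omega_j=\partial b_j$, with $\omega_j\in\Omega$ and
$b_j$ a set of faces of $Y_i$. For $j\le k$ we define
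\begin{equation}
n_j=\sum_{i=1}^{j}b_i,\qquad
\gamma_j=\gamma'_j+\sum_{i=1}^{j}\omega_i .
\end{equation}
The sum of the $\omega_i$ belongs to $\Omega$, so it consists of at
most two lines. Therefore (a) and (b) hold for $j\le k$.

{\em Adjusting the gauge and the holonomies.} The remainder $n+n_k$
has boundary $\gamma_k\in\Omega$. We write it as $y_1+y_2$, with $y_i$
in $Y_i$. Then $\partial y_1=\partial y_2+\gamma_k$ lies in both
halves, so it is a closed set of edges of $S$. Hence there is a set
$y$ of faces of $S$ such that $\partial(y_1+y)$ is a sum of the fixed
winding loops, of which there are at most four. We set
$n_{k+1}=n_k+y_1+y$, and $n_j=n$ for $k+2\le j\le J$. The two
nontrivial differences are $y_1+y$ and $y_2+y$, so (a) holds. For
$j>k$, (b) holds with $P_j=\partial n$, since $\partial
n_{k+1}+\partial n$ is a sum of fixed winding loops. \epf

\subsection{Two-block inequality}

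We now compare the variance in $Y$ with the conditional variances in
the two smaller blocks.

\begin{lemma}
\label{lem3}
In the setting of Sec.~\ref{bisect}, for every $\zeta$ and every $f$,
\begin{equation}
\Var f\le(\ell\,e^{\ell/\xi})^C\,[V_{A_1}(f)+V_{A_2}(f)].
\label{twoblock}
\end{equation}
\end{lemma}

\pf Let $F=\Pi_Mf$. Then $\Var f=V_M(f)+\Var F$ and $V_M(f)\le
V_{A_1}(f)$, so it suffices to bound $\Var F$. Since $M\subset A_i$,
\begin{equation}
\phi_i\equiv F-\Pi_{A_i}f=\Pi_M(f-\Pi_{A_i}f).
\end{equation}
Thus $\Phi=\phi_1^2+\phi_2^2$ does not depend on the faces of $M$, and
\begin{equation}
\langle\Phi\rangle\le V_{A_1}(f)+V_{A_2}(f).
\label{Phi}
\end{equation}

For each $n$ we fix one sequence as in Lemma~\ref{lem2}. Given two
configurations $m$ and $m'$, we take $n=m+m'$ and set $m_j=m+n_j$ and
$m'_j=m'+n_j$. Then $m_0=m$ and $m_J=m'$. If the $j$th step lies in
$Y_i$, it does not change $\Pi_{A_i}f$, and therefore
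\begin{equation}
F(m_j)-F(m_{j-1})=\phi_i(m_j)-\phi_i(m_{j-1}).
\end{equation}
The square of this quantity is at most $2\Phi(m_j)+2\Phi(m_{j-1})$. We
insert this in
\[
\Var F=\frac12\sum_{m,m'}\mu(m)\mu(m')\,[F(m)-F(m')]^2
\]
and use the Cauchy-Schwarz inequality, obtaining
\begin{equation}
\Var F\le2J\sum_{j=0}^J\;\sum_{m,m'}\mu(m)\mu(m')\,\Phi(m_j).
\label{varF}
\end{equation}

Fix $j$. The map $(m,m')\to(m_j,m'_j)$ preserves the sum $n$, so it is
its own inverse and hence a bijection. By property (b),
\begin{equation}
\zeta+\gamma_j+\partial m_j=(\zeta+\partial m)+P_j,
\end{equation}
and similarly for $m'$. Each edge of $P_j\subset\partial m+\partial
m'$ belongs to exactly one of $\zeta+\partial m$ and $\zeta+\partial
m'$. Adding $P_j$ to both sets moves these edges from one to the
other, and preserves the total length. Therefore
\begin{equation}
\mu(m)\mu(m')=Z^{-2}\,w_{\gamma_j}(m_j)\,w_{\gamma_j}(m'_j).
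\end{equation}
We change variables to $(a,a')=(m_j,m'_j)$ and bound the term with
$\gamma=\gamma_j$ by the sum over all $\gamma\in\Gamma$. The inner sum
in Eq.~(\ref{varF}) is then at most
\begin{equation}
\sum_{\gamma\in\Gamma}
\Big[\frac1Z\sum_aw_\gamma(a)\Phi(a)\Big]
\Big[\frac1Z\sum_{a'}w_\gamma(a')\Big].
\end{equation}
Applying Eq.~(\ref{closing}) to both brackets, we arrive at
\begin{equation}
\Var F\le2J(J+1)\,|\Gamma|\,g(r)^{-144}\,\langle\Phi\rangle .
\end{equation}
Eqs.~(\ref{Gamma}) and (\ref{Phi}) and Proposition~\ref{prop} give the
result. \epf

\subsection{Iteration over length scales}

We can now prove Theorem~\ref{thm1}. Let $T(Y)$ be the maximum of
$\tau_{\rm hb}$ over all $\zeta$. The conditional distributions in
$A_i$ are again of the form (\ref{mu}). Averaging over the faces
outside $A_i$, we get
\begin{equation}
V_{A_i}(f)\le T(A_i)\sum_{p\in A_i}V_p(f).
\end{equation}
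Lemma~\ref{lem3} then gives, for every regular block with $\ell\ge64$,
\begin{equation}
T(Y)\le2\,(\ell\,e^{\ell/\xi})^C\max_{i=1,2}T(A_i).
\label{recursion}
\end{equation}
For $\ell<64$ the ratio between $\mu_{Y,\zeta}$ and the uniform
distribution is bounded above and below by constants. The uniform
distribution has $\tau_{\rm hb}=1$, so $T(Y)\le C$ by the standard
comparison argument~\cite{HS}.

We iterate Eq.~(\ref{recursion}), starting from ${\mathbb Z}_L^3$ or
$[0,L]^3$ and always cutting a longest side. Three consecutive
bisections reduce the longest side to at most $3/4$ of its value.
Hence the iteration stops after at most $C\ln L$ steps, and the sum of
the lengths $\ell$ met along the way is at most $3L\sum_{j\ge0}(3/4)^j
=12L$. We conclude that
\begin{equation}
\ln T(Y)\le C\left(\ln^2L+L/\xi\right).
\end{equation}
Since $\tau\le\tau_{\rm hb}$, this and Eq.~(\ref{tmix}) prove
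Theorem~\ref{thm1}. \epf

The theorem has three further consequences. First, the
quasi-polynomial bound holds uniformly in the finite-size scaling
window, where $L/\xi$ is bounded. Second, in the deconfined phase
\begin{equation}
\limsup_{L\to\infty}L^{-1}\ln\tau\le C/\xi .
\end{equation}
A term linear in $L$ is necessary at large $K$~\cite{SPKL,Malacan},
and we see that its coefficient vanishes as $K\to K_c$, at least as
fast as the tension of the flux lines. Third, an arbitrary $\zeta$
describes an arbitrary choice of the signs of the plaquette couplings.
Thus Eq.~(\ref{upperbound}), with the $\xi$ of the pure model, also
holds for every realization of the random-plaquette gauge
model~\cite{DKLP}.

\section{Lower bound at the critical point}
\label{lower}

Let $\tau^*_L$ be the maximum of $\tau$ over all fixed boundary
conditions on $Y=[0,L]^3$.

\begin{theorem}
\label{thm2}
At $K=K_c$, $\;\tau^*_L\ge cL^2/\ln^2L$ for all large $L$.
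\end{theorem}

The method is that of Refs.~\cite{MSW1,MSW2}. It rests on the
Gosset-Huang inequality~\cite{GH}, in the form proved in
Ref.~\cite{MSW2}, applied to the local projectors $1-\Pi_p$. If $O$
and $O'$ depend on two sets of faces at distance $d$, their connected
correlation in $\mu_{Y,\zeta}$ satisfies
\begin{equation}
|\langle O;O'\rangle|\le C\,\|O\|\,\|O'\|\,e^{-cd/\sqrt\tau}.
\label{GH}
\end{equation}
What we must supply is a pair of gauge-invariant observables whose
norms and mutual correlation are both controlled by powers of $L$. The
dual spins cannot be used, as they are not functions of the links.

\medskip\pf Let $r=\lfloor L/10\rfloor$. We place two cubes $B$ and
$B'$ of side $r$ in $Y$, at distance at least $L/4$ from its boundary,
with two opposite faces at distance $r-1$. Let $\gamma$ be a side of
the face of $B$ that looks toward $B'$, with endpoints $u,v$. Let
$\gamma'$, with endpoints $u',v'$, be the corresponding side of $B'$.
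Thus $|u-v|=r$ and $|u-u'|=|v-v'|=r-1$.

Take a large cube $\Lambda$ with $Y$ in its interior, and the
distribution $\mu_{\Lambda,0}$. We define
\begin{equation}
X=\kappa^{|\partial m+\gamma|-|\partial m|},\qquad R=\Pi_BX,
\end{equation}
and similarly $X'$ and $R'$. The function $R$ depends only on faces
that share an edge with $B$. Lemma~\ref{lem1}, with $\Phi$ the
indicator of a configuration outside $B$, gives $0<R\le1/g(r)\le L^C$.
The same holds for $R'$. Since $R'$ does not depend on the faces of
$B$, nor $X$ on those of $B'$, we have $\langle RR'\rangle=\langle
XX'\rangle$. By Eq.~(\ref{ht}),
\begin{equation}
\langle R\rangle=G_\Lambda(u,v),\qquad
\langle RR'\rangle=\langle s_us_vs_{u'}s_{v'}\rangle_\Lambda .
\end{equation}
Griffiths' inequality then gives
\begin{equation}
\liminf_{\Lambda\to{\mathbb Z}^3}\langle R;R'\rangle
\ge G(r-1)^2-G(r)^2 .
\end{equation}
Proposition~\ref{prop} implies $G(r-1)\ge L^{-C}$. By the infrared
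bound, there is an $n\le L^C$ such that $G(n)\le G(r-1)/2$. Convexity
gives $G(r-1)-G(r)\ge G(r-1)/(2n)$. Hence, for large $\Lambda$,
\begin{equation}
\langle R;R'\rangle\ge L^{-C}.
\label{covlow}
\end{equation}

To bound the same quantity from above, we condition on the faces
outside $Y$ and write
\begin{equation}
\langle R;R'\rangle=\langle\Pi_Y(RR')-\Pi_YR\;\Pi_YR'\rangle
+\langle\Pi_YR;\Pi_YR'\rangle .
\end{equation}
Let $\epsilon=\exp(-cL/\sqrt{\tau^*_L})$, with $c$ small enough. By
Eq.~(\ref{GH}), the first term is at most $L^C\epsilon$. For the
second, note that $\Pi_YR$ depends on at most $CL^2$ exterior faces.
Flipping one of them multiplies the conditional weight by a function
$\psi$ of the nearby faces, with $\kappa^4\le\psi\le\kappa^{-4}$. This
changes $\Pi_YR$ by $\langle R;\psi\rangle/\langle\psi\rangle$,
evaluated with a fixed boundary condition. By Eq.~(\ref{GH}), the
change is at most $L^C\epsilon$ in absolute value. Flipping the
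exterior faces one at a time, we see that $\Pi_YR$ is constant up to
$L^C\epsilon$, and the second term is also at most $L^C\epsilon$.
Comparison with Eq.~(\ref{covlow}) gives $\epsilon\ge L^{-C}$, which
is the claim. \epf

\section{Conclusions}
\label{conclu}

We have obtained bounds on the critical slowing down of the 3D
${\mathbb Z}_2$-gauge model that require neither extrapolations nor
scaling assumptions. At the topological transition,
\begin{equation}
c\,\frac{L^2}{\ln^2L}\le\tau^*_L\le L^{C\ln L}.
\end{equation}
The upper bound also holds for periodic boundary conditions, where it
includes the time needed to change topological sector. It also applies
to the equilibration time after a quench from any initial state, such
as those of Refs.~\cite{BPaV,ACP}. Therefore the slow dynamics found
in Ref.~\cite{BPV} cannot be the onset of activated scaling. The
effective exponent $\ln\tau/\ln L$ grows at most logarithmically with
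$L$.

We have not proved that $z$ is finite. The additional logarithm arises
because Lemma~\ref{lem3} loses a power of $\ell$ at each length scale.
If that factor could be replaced by a constant at $K_c$, the same
iteration would give $\tau\le L^C$. The lower bound has been proved
only for the slowest fixed boundary condition, and it does not
separate the gauge exponent from the Ising one. For the value of $z$,
the numerical estimates quoted in Sec.~\ref{intro} remain the best
information available.

It would also be interesting to include matter fields, since
Ref.~\cite{BPV} found the same exponent along the topological
transition line of the ${\mathbb Z}_2$-gauge XY model. Our proof does
not cover that case. Both Lemma~\ref{lem1} and the exchange of flux
lines in Lemma~\ref{lem3} use the fact that the weight depends only on
the total length of the flux.

\appendix

\section{The dual two-point function in a cube}
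\label{corner}

Here we prove Proposition~\ref{prop}. Since $g(r)$ increases with
$\beta$, we may assume $\beta\le\beta_c$. We set $N=\lfloor
r/8\rfloor$ and
\begin{equation}
\lambda=e^{-N/\xi}/(2N)\le1/2 .
\end{equation}
We say that two sites are {\em linked} in $\Lambda$ if
$G_\Lambda(u,v)\ge\lambda^C$. By Griffiths' inequalities, this
property survives if $\Lambda$ is enlarged, and a chain of a bounded
number of linked pairs has linked endpoints. Nearest neighbors are
linked, because their correlation is at least $\tanh\beta\ge
e^{-2K_0}$. As $2N\le r$, it suffices to link any two sites in
$[0,r]^3$.

\subsection{Sites in the bulk}
\label{bulk}

This step follows Cerf~\cite{Cerf}; see Ref.~\cite{Pei} for the Ising
case. Let $\varphi_n$ be the sum of $G_{[-n,n]^3}(0,w)$ over the
boundary sites $w$ of $[-n,n]^3$, whose number is at most $26n^2$.
Iterating Eq.~(\ref{SL}) gives $G(kn+1)\le\varphi_n^k$ for all $k$,
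and hence $\varphi_n\ge e^{-n/\xi}$. For $1\le n\le N$, the origin is
therefore linked in $[-n,n]^3$ to some boundary site $w$. By symmetry,
$w$ can be taken on any given face. We reflect the cube in that face
and chain through $w$. This shows that $0$ and $2ne_\mu$ are linked in
the set of sites within distance $n$, in the maximum norm, of the
segment that joins them.

\subsection{From a bar to a finite section}
\label{bar}

Let $Q=[-2N,2N]^2$ and $a\in Q$. We claim that, if $(a,0)$ and
$(a,2N)$ are linked in the infinite bar $Q\times{\mathbb Z}$, then
they are linked in $Q\times[0,2N]$. The argument uses a reflection; a
related use of reflections for lower bounds appears in
Ref.~\cite{DCP}.

Let $q(n)$ be the correlation of $(a,0)$ and $(a,n)$ in the bar, and
let $\delta=q(2N)\ge\lambda^C$. Let $n_1$ be the smallest even integer
not less than $2C_0/\delta$. The infrared bound gives $q(n)\le C_0/n$,
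so that $n_1>2N$ and $q(n_1)\le\delta/2$. Hence there is an even $n$,
with $2N\le n<n_1$, such that
\begin{equation}
q(n)-q(n+2)\ge\delta/n_1\ge\lambda^C .
\end{equation}

Set $u=(a,0)$ and $v=(a,n)$, and let $\bar v=(a,-n-2)$ be the mirror
image of $v$ in the plane $Q\times\{-1\}$. We condition on the spins
of this plane. The two sides become independent mirror copies of an
Ising model on $Q\times[0,\infty)$ with boundary fields. The
conditional average of $s_us_{\bar v}$ is thus the product of the
conditional averages of $s_u$ and $s_v$. It follows that
$q(n)-q(n+2)$ is the mean of the conditional connected correlation of
$s_u$ and $s_v$. Inequality (iv) of Sec.~\ref{dual} gives
\begin{equation}
G_{Q\times[0,\infty)}(u,v)\ge q(n)-q(n+2)\ge\lambda^C .
\end{equation}
To be precise, this argument is applied to finite bars symmetric about
the plane, whose length is then sent to infinity.

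Since $n>N$, we can use Eq.~(\ref{SL}) with $\Lambda'=Q\times[0,N]$:
\begin{equation}
\lambda^C\le\sum_{b\in Q}G_{Q\times[0,N]}\big(u,(b,N)\big).
\end{equation}
The sum has $(4N+1)^2$ terms, so $u$ is linked to some $(b,N)$ in
$Q\times[0,N]$. Reflecting in the level $N$ and chaining through
$(b,N)$ proves the claim.

\subsection{Faces, edges, and corners}

Let $B=[-2N,2N]^3$ and $v_k=-2N(e_1+\cdots+e_k)$. We show by induction
that $0$ and $v_k$ are linked in $B$ for $k=0,1,2,3$. The case $k=0$
is trivial. Assume the statement for some $k\le2$, set $e=e_{k+1}$,
and extend $B$ to an infinite bar in the direction $e$. In this bar
the chain
\begin{equation}
v_k\;\to\;0\;\to\;2Ne\;\to\;v_k+2Ne
\end{equation}
consists of linked pairs. The first and last pairs are linked by the
induction hypothesis, and the middle one by App.~\ref{bulk}. We apply
App.~\ref{bar} and translate by $-2Ne$. This links $v_k-2Ne=v_{k+1}$
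to $v_k$ within one half of $B$. Chaining with the link from $v_k$ to
$0$ completes the induction. By symmetry, all corners of $B$ are
linked in $B$ to its center.

Finally, since $4N\le r/2$, every site of $[0,r]^3$ is a corner of a
cube of side $4N$ contained in $[0,r]^3$. It is therefore linked to a
site of $[2N,r-2N]^3$. Since $r\le15N$, any two sites of this inner
cube can be joined within it by a bounded number of moves along the
axes, each of unit length or of even length at most $2N$. By
App.~\ref{bulk}, each move joins two sites that are linked in
$[0,r]^3$. This proves Proposition~\ref{prop}. \epf

\end{document}
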